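\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Ex}[Thm]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\eps}{\epsilon}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\adj}{\operatorname{adj}}

\title[Paradoxical linkages with more than six revolute joints]{Classification of paradoxical closed-loop linkages with more than six revolute joints}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Paradoxical linkage, Mobility, Bennett chain, Bond theory, Factorization}

\begin{document}

\begin{abstract}
We classify the closed-loop linkages with $n\geq 7$ revolute joints whose mobility exceeds the generic value $n-6$. If three consecutive axes are concurrent, the loop consists of two spherical or planar chains, or of one such chain and a Bennett triple. Otherwise $n$ is $7$ or $8$, and the loop belongs to one of five explicit families. For mobility $n-5$ only a necessary condition was known. We use bonds to force Bennett conditions, and a matrix polynomial to solve the loop equation once they hold.
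\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An $nR$-linkage is a ring of $n$ rigid links, each hinged to the next by a revolute joint. Closing the ring imposes six conditions on $n$ angles, so the Chebychev--Gr\"ubler--Kutzbach count predicts mobility $n-6$. A linkage with higher mobility is called paradoxical. A mobile $4R$-linkage is planar, spherical or a Bennett linkage \cite{Bennett,Delassus}. The mobile $5R$-linkages were determined by Karger \cite{Karger}, and again in \cite{HSSb}. For $n=6$ the classification is still open, see \cite{MLSS}.

The case $n\geq 7$ was taken up by Duarte Guerreiro, Li and Schicho \cite{DLS}. They proved that mobility $n-4$ or more forces all axes to be concurrent. For mobility $n-5$ they obtained a necessary condition: two neighbouring axes are parallel, or three consecutive axes satisfy a Bennett condition. To our knowledge this condition has not been improved. We replace it by a complete list.

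We keep the conventions of \cite{DLS}. Neighbouring axes are distinct, axes are \emph{concurrent} if they have a common point or are all parallel, mobility is a complex dimension, and joints that do not move are discarded. Thus a \emph{paradoxical motion} is an irreducible variety of configurations, of dimension at least $n-5$, on which every joint moves. This includes the Zariski closures of real motions of that dimension.

\begin{Thm}[Main Theorem I, see Theorem \ref{thm:conc}]\label{main1}
Let $L$ be an $nR$-linkage, $n\geq 7$, with a paradoxical motion and with three consecutive concurrent axes. Then one of the following holds.
\begin{enumerate}
\item The loop splits into two chains, each made of at least three concurrent axes.
\item There are $n-3$ consecutive concurrent axes, and the other three form a Bennett triple which satisfies \eqref{eq:three}.
\end{enumerate}
\end{Thm}

The remaining linkages are built from \emph{Bennett chains}. These are sequences of consecutive skew links with equal Bennett ratios and with zero offsets between them. We record such a chain by the word $w_1\cdots w_r$, where $w_j=\tan(\alpha_j/2)$ and $\alpha_j$ is the twist angle of the $j$-th link. When we replace one Bennett chain by another, we keep the ratio and the offsets at both ends. A \emph{triangle} is a $3R$-linkage that can be closed; three distinct lines in space give an example.

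\begin{Thm}[Main Theorem II, see Theorems \ref{thm:7} and \ref{thm:8}]\label{main2}
Let $L$ be an $nR$-linkage, $n\geq 7$, with a paradoxical motion and without three consecutive concurrent axes. Then $n\leq 8$. If $n=7$, then $L$ arises from a triangle in one of the following ways.
\begin{enumerate}
\item Two skew links $x$ and $y$ are replaced by $axa$ and $cyc$.
\item A Bennett chain $xy$ is replaced by $axya$, and the third link $g$, which is skew, by $cgc$.
\item A Bennett chain $xy$ is replaced by an arrangement of $a,a,c,c,x,y$.
\end{enumerate}
If $n=8$, then one of the following holds.
\begin{enumerate}
\setcounter{enumi}{3}
\item All offsets vanish, all Bennett ratios are equal, and the eight twist angles are equal in pairs.
\item $L$ consists of Bennett chains $axax$ and $cycy$, with arbitrary ratios, and the offsets at their two common joints add up to zero.
\end{enumerate}
\end{Thm}

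These conditions are also sufficient.

\begin{Thm}[Main Theorem III, see Theorem \ref{thm:converse}]
Every linkage listed in Theorem \ref{main2} has mobility at least $n-5$. So does every linkage listed in Theorem \ref{main1} that has a real configuration.
\end{Thm}

In particular, a linkage with $n\geq7$ and a paradoxical motion has at least $n-4$ triples of consecutive axes that are concurrent or Bennett. Two spherical chains in general position attain this bound.

The ingredients of the list are familiar. Theorem \ref{main1} and families (1) and (5) extend six-joint hybrids \cite{Waldron,MR}, and family (2) contains a Goldberg linkage \cite{Goldberg}. Reordering the letters of a word is Wohlhart's isomerization \cite{Wohlhart}. Paradoxical $7R$- and $8R$-linkages were constructed in \cite{KP,LYK}. Our contribution is the proof that the list is complete.

There are two tools. The first is a rule for $7R$-linkages, Lemma \ref{lem:rule}, which produces five consecutive Bennett triples unless two joints are algebraically dependent. It rests on bond theory \cite{HSSb}, on the idea of the $abc$-lemma as used in \cite{DLS}, and on the extra equation at a bond that underlies the quad polynomials of \cite{LS}. The second is a matrix polynomial attached to a Bennett chain. Its factors are a form of the Lax matrices of discrete pseudospherical surfaces \cite{BP,HSFS}, and we factor it as motion polynomials are factored in \cite{HSSf}. To pass from $n$ to $n-1$ we freeze a joint, following \cite{DLS}. No computer algebra is needed.

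We do not treat $n=6$, nor prismatic and helical joints. With prismatic joints the problem for $n\geq7$ contains six-joint problems, because a redundant revolute joint can be added to any cylindrical pair. See \cite{LLLY} for recent work on those loops.

\section{Preliminaries}

Let $\D=\C[\eps]/(\eps^2)$. The primal part of $p+\eps p'$ is $p$, and the units of $\D$ are the elements with non-zero primal part. The algebra of complex dual quaternions is isomorphic to $M_2(\D)$. We therefore represent a displacement by a matrix over $\D$ with determinant in $\C^*$, up to a factor in $\C^*$. With $\hat\alpha=\alpha+\eps d$, put
\begin{gather*}
Z(z)=\diag(z,1),\qquad O(o)=\diag(1+i\eps o/2,\;1-i\eps o/2),\\
X(\alpha,d)=\begin{pmatrix}\cos(\hat\alpha/2)&i\sin(\hat\alpha/2)\\ i\sin(\hat\alpha/2)&\cos(\hat\alpha/2)\end{pmatrix}.
\end{gather*}
Here $Z(e^{i\theta})$ is the rotation by $\theta$ about the third coordinate axis, and $O(o)$ is the translation by $o$ along it. The matrix $X(\alpha,d)$ is the screw about the first axis with angle $\alpha$ and translation $d$. A displacement that maps the third axis to itself has a diagonal or antidiagonal matrix.

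For $0<\alpha<\pi$ put $w=\tan(\alpha/2)$ and $b=d/\sin\alpha$. Since $\tan(\hat\alpha/2)=w(1+\eps b)$, we have
\begin{equation}\label{eq:U}
X(\alpha,d)=\frac{U_w(\lambda_0)}{\sqrt{\det U_w(\lambda_0)}},\qquad
U_w(\lambda)=\begin{pmatrix}1&i\lambda w\\ i\lambda w&1\end{pmatrix},\qquad \lambda_0=1+\eps b.
\end{equation}

We identify an expression $pz+q$, where $p,q\in\D$, with the linear map $\C^2\to\D$ that sends $(z,1)$ to $pz+q$. We call it \textbf{regular} if this map is invertible, and \textbf{singular} otherwise. A regular expression has no zero in $\C$. Multiplying by a unit preserves regularity.

\section{Linkages}

\begin{Def}
An \textbf{$nR$-linkage} is a cyclic list of real Denavit--Hartenberg parameters $(\alpha_j,d_j,o_j)$ with $0\leq\alpha_j\leq\pi$ and $(\sin\alpha_j,d_j)\neq(0,0)$. Link $j$ joins the oriented axes $h_j$ and $h_{j+1}$, and $o_j$ is the offset on $h_j$. Put $X_j=X(\alpha_j,d_j)$, $O_j=O(o_j)$ and $Z_j=Z(z_j)O_j$. A \textbf{configuration} is a point $z\in(\C^*)^n$ satisfying the loop equation
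\begin{equation}\label{eq:loop}
Z_1X_1Z_2X_2\cdots Z_nX_n\in\C^*I.
\end{equation}
It is \textbf{real} if all $|z_j|=1$. The \textbf{mobility} is the dimension of the set of configurations. A \textbf{motion} is an irreducible variety of configurations on which no $z_j$ is constant.
\end{Def}

Cutting with general hyperplanes, we may assume that a paradoxical motion has dimension exactly $n-5$. We do not distinguish lists that differ by relabelling or by the orientations of the axes.

Link $j$ is \textbf{parallel} if $\sin\alpha_j=0$, and \textbf{skew} if $d_j\sin\alpha_j\neq0$. No entry of $X_j$ is zero. If the link is not parallel, all entries are units; if it is, each row and each column contains exactly one unit. A non-parallel link has a letter $w_j$ and a Bennett ratio $b_j$ as in \eqref{eq:U}. Reversing one of its axes changes $(w_j,b_j)$ into $(1/w_j,-b_j)$.

Joint $j$ is \textbf{concurrent} if $h_{j-1},h_j,h_{j+1}$ are concurrent. It is \textbf{Bennett}, and these axes form a Bennett triple, if both its links are skew, $o_j=0$ and $b_{j-1}=\pm b_j$. Put $T_j=X_{j-1}Z_jX_j$. Its entries have the form $pz_j+q$.

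\begin{Lem}\label{lem:triple}
If joint $j$ is not concurrent, then each row and each column of $T_j$ has a regular entry, and $T_j$ has a singular entry if and only if joint $j$ is Bennett. If joint $j$ is concurrent and its links are not parallel, then all entries are singular.
\end{Lem}

\begin{proof}
If exactly one of the two links is parallel, then one of $p,q$ is a unit and the other is a non-zero multiple of $\eps$. So every entry is regular. If neither is parallel, then by \eqref{eq:U} the quotient $p/q$ is a complex multiple of $1+\eps(io_j\pm(b_{j-1}+b_j))$ on the diagonal, and of $1+\eps(io_j\pm(b_{j-1}-b_j))$ off it. The entry is singular exactly when $p/q\in\C$.
\end{proof}

\begin{Lem}\label{lem:special}
Suppose that no joint is concurrent. For each $j$ there is a finite set of \textbf{special values} such that, for $z_j$ outside it,
\begin{enumerate}
\item all entries of $T_j$ are units;
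\item all entries of $T_jZ_{j+1}X_{j+1}$ are regular in $z_{j+1}$, and all entries of $X_{j-2}Z_{j-1}T_j$ are regular in $z_{j-1}$.
\end{enumerate}
\end{Lem}

\begin{proof}
The two links at joint $j$ are not both parallel, so the primal part of each entry of $T_j$ is a non-zero polynomial. This gives (1).

For (2) it suffices, by symmetry, to treat the first matrix. An entry is $z_jr_1P_1+r_2P_2$, where $(r_1,r_2)$ is a row of $X_{j-1}O_j$ and $(P_1,P_2)$ is a column of $T_{j+1}$. Its determinant as a map $\C^2\to\D$ is a polynomial in $z_j$, with extreme coefficients $\det(r_1P_1)$ and $\det(r_2P_2)$. We are done if some $r_k$ is a unit and $P_k$ is regular.

Otherwise we may assume that $r_1$ is a unit and $P_1$ is singular. By Lemma \ref{lem:triple}, $P_2$ is regular, so $r_2=\eps\rho$ with $\rho\in\C^*$. Moreover joint $j+1$ is Bennett. Its links are skew, so the primal parts $l_1,l_2$ of $P_1,P_2$ are independent linear forms. The entry equals $z_jul_1+\eps\rho l_2$ for a unit $u$, and this is regular for all $z_j\neq0$.
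\end{proof}

The next statement is a version of the freezing lemma of \cite{DLS}.

\begin{Lem}\label{lem:freeze}
Let $L$ be an $nR$-linkage, $n\geq5$, without concurrent joints. Freezing $z_j$ at a non-special value of modulus one gives an $(n-1)R$-linkage without concurrent joints, in which joints $j-1$ and $j+1$ are not Bennett.
\end{Lem}

\begin{proof}
The new link is the real displacement $T_j$. It is not parallel by Lemma \ref{lem:special}(1). Now apply Lemmas \ref{lem:special}(2) and \ref{lem:triple}.
\end{proof}

We also write $h_j$ for the Pl\"ucker vector of the axis in a given configuration. Differentiating \eqref{eq:loop} gives $\sum_j\dot\theta_jh_j=0$ along any curve of configurations, where $z_j=e^{i\theta_j}$.

\begin{Lem}\label{lem:rank}
For all but finitely many $z_j$, the vectors $h_{j-1},h_j,h_{j+1}$ are linearly independent. Hence, on a motion, the projection that forgets $k\geq3$ consecutive joints has general fibres of dimension at most $k-3$.
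\end{Lem}

\begin{proof}
Keep $h_{j-1}$ and $h_j$ fixed. Then $h_{j+1}=\xi_0+z_j\xi_++z_j^{-1}\xi_-$, where $\xi_\pm\neq0$ because the two axes are distinct real lines. The vectors $h_j,\xi_+,\xi_-$ belong to different eigenvalues of the rotation about $h_j$. They cannot all lie in the span of $h_{j-1}$ and $h_j$.
\end{proof}

\section{Bond Theory}

In this section no joint is concurrent. We work with branches at the bonds of \cite{HSSb}, and keep the name.

\begin{Def}
A \textbf{bond} is a solution of the loop equation with $z_j\in\C((t))^*$ and $\ord z_j\neq0$ for some $j$. It is \textbf{attached} to the joints with $\ord z_j\neq0$. The other joints have \textbf{limits} $z_j(0)\in\C^*$. The joints strictly between two successive attached joints $p$ and $q$ form a \textbf{gap}, possibly empty, with matrix $X_pZ_{p+1}\cdots X_{q-1}$.
\end{Def}

If $z_j$ is not constant on a curve of configurations, then that curve has a bond attached to joint $j$.

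At an attached joint, $Z(z_j)$ is a scalar multiple of $\diag(1,t')$ with $\ord t'>0$, possibly after swapping the two coordinates. We absorb these swaps, and the factors $O_j$ of the attached joints, into the matrices of the gaps. The loop equation becomes
\begin{equation}\label{eq:normal}
E_1N_1\cdots E_mN_m=\kappa I,\qquad E_s=\diag(1,t_s),\quad \ord t_s>0,\quad\kappa\in\C((t))^*.
\end{equation}
Here $N_s$ has entries in $\D[[t]]$ and determinant in $\C[[t]]^*$. Let $\nu_s$ be the upper left entry of $N_s(0)$. We say that the gap \textbf{turns} if $\nu_s$ is not a unit.

\begin{Lem}\label{lem:turn}
\begin{enumerate}
\item At least two gaps turn.
\item If at most three gaps turn, then $\nu_s=0$ for each of them.
\item If exactly two gaps turn and $N_s$ belongs to one of them, then the first column of $N_s(0)$ is determined, up to a factor in $\C^*$, by the matrices $N_{s'}(0)$ with $s'\neq s$.
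\end{enumerate}
\end{Lem}

\begin{proof}
Suppose that $m\geq2$ and that gap $s$ does not turn. Write $N_s$ as the product of a lower unipotent matrix with entry $p$, a diagonal matrix $\Lambda$, and an upper unipotent matrix with entry $q$. Then
\[
E_sN_sE_{s+1}=\begin{pmatrix}1&0\\ t_sp&1\end{pmatrix}E_sE_{s+1}\,\Lambda\begin{pmatrix}1&t_{s+1}q\\0&1\end{pmatrix}.
\]
The outer factors tend to $I$. Absorbing them and $\Lambda$ into the neighbouring gaps removes gap $s$ from \eqref{eq:normal}. At $t=0$, this only multiplies the rows of $N_{s+1}(0)$ by units determined by $N_s(0)$. We repeat this step as long as possible. Since $E_1N_1=\kappa I$ is impossible, we end with $m\geq2$ gaps, all of which turn. This proves (1).

If $m$ is $2$ or $3$, then $E_1N_1E_2$ equals $\kappa N_2^{-1}$ or $\kappa N_3^{-1}E_3^{-1}N_2^{-1}$. In both cases it equals $t^eP$, where $P$ is a matrix over $\D[[t]]$ and $P(0)$ has non-zero primal part. The value of $E_1N_1E_2$ at $t=0$ is $\diag(\nu_1,0)$, whose primal part is zero. Hence $e>0$ and $\nu_1=0$, which proves (2).

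If $m=2$, compare lower left entries in $E_1N_1E_2=\kappa N_2^{-1}$. The lower left entries of $N_1$ and $N_2$ are units, and their quotient lies in $\C((t))$. Together with $\nu_1=0$ this gives (3).
\end{proof}

Up to a unit, $\nu_s$ is an entry of the matrix of the gap at the limits. Lemmas \ref{lem:triple}, \ref{lem:special} and \ref{lem:turn}(2) therefore give the following.

\begin{Lem}\label{lem:short}
An empty turning gap is a parallel link, and a joint that forms a turning gap by itself has a special limit. Suppose that at most three gaps turn. Then no turning gap is empty, a turning gap of length one is a Bennett joint, and both joints of a turning gap of length two have special limits.
\end{Lem}

Now let $L$ be a $7R$-linkage with joints $0,\dots,6$. We call a bond \textbf{exceptional} if it has one of the following two shapes:
\begin{itemize}
\item it is attached to $2,3,5,6$, links $2$ and $5$ are parallel, and $\{4\}$ turns;
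\item it is attached to $1,2,4,5$, links $1$ and $4$ are parallel, and $\{3\}$ turns.
\end{itemize}

\begin{Lem}\label{lem:rule}
Consider a non-exceptional bond of $L$ at which $z_0$ has a non-special limit $\zeta$.
\begin{enumerate}
\item At most three gaps turn.
\item Suppose that joints $1$ and $6$ are not both Bennett, and that the bond is attached to joint $2$. If $\zeta$ avoids a finite set depending only on $L$, then $\{3\}$ is a turning gap. In particular, joint $3$ is Bennett.
\end{enumerate}
\end{Lem}

\begin{proof}
(1) Let $m$ be the number of gaps. There are $7-m$ unattached joints, and $\{0\}$ is not a turning gap. So at most $6-m$ non-empty gaps turn. Two parallel links have no common joint, so at most $m/2$ empty gaps turn. Four or more turning gaps therefore require $m=4$, with two parallel links alternating with two non-empty turning gaps. The gap containing $0$ is then $\{0,1\}$ or $\{6,0\}$, and the bond is exceptional.

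(2) Suppose that $\{3\}$ is not a turning gap. Let $\Gamma$ be the gap containing $0$. Every other turning gap is a non-empty subset of $\{3,4,5\}$, and two such gaps would be $\{3\}$ and $\{5\}$. Hence exactly two gaps turn, and $\Gamma$ is one of them. The other contains $4$ or $5$, while $\Gamma$ has at least three joints by Lemma \ref{lem:short}. So $\Gamma=\{6,0,1\}$, and the other turning gap is $\{4\}$ or $\{3,4\}$.

All limits outside $\Gamma$ are now special. By Lemma \ref{lem:turn}(3), the limits satisfy
\[
T_6\,Z(\zeta)O_0\,T_1\,e\in\C^*u,
\]
where $e$ is a coordinate vector and $u$ comes from a finite list of unit multiples of coordinate vectors. Multiply by $\adj T_6$. We find non-zero $v,v'\in\C^2$ with
\[
\zeta P_1v=Q_1v',\qquad P_2v=Q_2v'.
\]
Up to units from a finite list, $P_1,P_2$ are the entries of a column of $T_1$, and $Q_1,Q_2$ are the entries of a row of $T_6$. Thus $\zeta$ is a root of the $4\times4$ determinant
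\[
\det\begin{pmatrix}zP_1&Q_1\\ P_2&Q_2\end{pmatrix}.
\]
Up to sign, its extreme coefficients are $\det P_1\det Q_2$ and $\det P_2\det Q_1$. By Lemma \ref{lem:triple} and the hypothesis, one of the pairs $(P_1,P_2)$, $(Q_1,Q_2)$ is entirely regular, and the other has a regular member. So the determinant is a non-zero polynomial, and $\zeta$ lies in a finite set.
\end{proof}

\section{Bennett Chains}

Suppose that links $1,\dots,r$ are skew and joints $2,\dots,r$ are Bennett. Orienting the axes one after the other, we can make all $r$ ratios equal to the same $b\neq0$. This is a \textbf{Bennett chain} with word $w_1\cdots w_r$. The orientation is unique up to reversing all axes or every second axis. An \textbf{extension} replaces the chain by one with the same ratio, whose word consists of the old letters and some new pairs of equal letters, in any order. The parity of $r$ is unchanged, so this notion does not depend on the orientation.

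Put $\mu=\lambda^2$. The \textbf{matrix of the chain} is
\begin{equation}\label{eq:M}
M(\lambda)=\pm(z_1\cdots z_{r+1})^{-1/2}\,Z(z_1)U_{w_1}(\lambda)Z(z_2)\cdots U_{w_r}(\lambda)Z(z_{r+1}).
\end{equation}
It has determinant $\Delta=\prod_j(1+\mu w_j^2)$. It lies in the space $\cP_r$ of polynomial matrices
\[
\begin{pmatrix}A(\mu)&\lambda B(\mu)\\ \lambda C(\mu)&D(\mu)\end{pmatrix}
\]
of degree at most $r$ in $\lambda$. We call such a matrix \textbf{real} if $D=\bar A$ and $C=-\bar B$.

By \eqref{eq:U}, the chain produces the displacement $M(\lambda_0)/\sqrt{\det M(\lambda_0)}$. Since $b\neq0$, prescribing $M(\lambda_0)$ is the same as prescribing $A,B,C,D$ modulo $(\mu-1)^2$. In particular, for $r\leq3$ the displacement determines $M$ up to sign.

The \textbf{content} of $M$ is $f=\gcd(A,B,C,D)$. Since $f^2$ divides $\Delta$, we may write it as a product of factors $1+\mu a^2$, each accounting for a pair of equal letters. The matrices $M$ and $M/f$ produce the same displacement.

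\begin{Lem}\label{lem:fact}
Let $M\in\cP_r$ have determinant $\Delta$ and content of degree $k$ in $\mu$.
\begin{enumerate}
\item The factorizations \eqref{eq:M} of $M$ form a set of dimension at most $k$. If $M(i/w_1)\neq0$, then $M$ determines $z_1$; similarly at the other end.
\item If $M$ is real, it has a $k$-dimensional family of factorizations with all $|z_j|=1$.
\end{enumerate}
\end{Lem}

\begin{proof}
We use induction on $r$, the case $r=0$ being clear. The matrix $M_1=z_1^{1/2}U_{w_1}^{-1}Z(z_1)^{-1}M$ is polynomial if and only if
\[
(1,z_1)\,M(i/w_1)=0.
\]
It then lies in $\cP_{r-1}$, and its content divides the content $f$ of $M$. It is real if $M$ is real and $|z_1|=1$.

If $M(i/w_1)\neq0$, there is at most one such $z_1$, and $M_1$ has content $f$. If $M$ is also real, the four entries of the singular matrix $M(i/w_1)$ have equal modulus. So $z_1$ exists and $|z_1|=1$.

If $M(i/w_1)=0$, every $z_1$ is allowed. Then $M_1$ is $f/(1+\mu w_1^2)$ times a multiple of $\adj(U_{w_1})Z(z_1)^{-1}M/f$. The last matrix can vanish only at $\lambda=\pm i/w_1$, and does so for at most one $z_1$. For all other $z_1$ the content of $M_1$ has degree $k-1$. Both claims follow.
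\end{proof}

The next lemma recovers Bennett's linkage in the form we need.

\begin{Lem}\label{lem:4}
Let $L$ have no concurrent joints. Let $\cC$ be an irreducible curve of configurations on which all joints other than $1,2,3,4$ are constant. Assume that neither $z_2$ nor $z_3$ is constant with a special value. Then all four joints move, and links $1,2,3$ form a Bennett chain $axa$. On $\cC$, its matrix is $1+\mu a^2$ times a matrix of the one-link chain $x$, and
\begin{equation}\label{eq:io}
a(z_2z_3+1)+x(z_2+z_3)=0.
\end{equation}
\end{Lem}

\begin{proof}
A bond of $\cC$ has at most four gaps. Links $1$ and $2$ are not both parallel, so at most three gaps turn. By Lemmas \ref{lem:turn}(1) and \ref{lem:short}, one turning gap is $\{2\}$, $\{3\}$ or $\{2,3\}$, and its limits are special. Hence $z_2$ or $z_3$ is not constant, say $z_2$. A bond attached to joint $2$ must have the turning gap $\{3\}$. So joint $3$ is Bennett, and joints $3$ and $4$ move. By symmetry, joint $2$ is Bennett and joint $1$ moves.

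The displacement of the chain is constant on $\cC$, and so is its matrix $M$, up to sign. By Lemma \ref{lem:fact}(1), $M$ vanishes at $i/w_1$ and $i/w_3$. The content has degree at most one, so $w_1=w_3=a$. Put $x=w_2$. The quotient $M/(1+\mu a^2)$ lies in $\cP_1$ and satisfies $AD=1$, $BC=-x^2$, so it has the form \eqref{eq:M} for the word $x$. Finally, \eqref{eq:io} is the equation $M(i/a)=0$.
\end{proof}

\begin{Lem}\label{lem:close}
Let $r\in\{4,6\}$, and let $L$ be an $(r+1)R$-linkage without concurrent joints whose links $1,\dots,r$ form a Bennett chain. If $L$ has a motion $V$ of dimension $r/2-1$, then $L$ arises from a triangle by extending a Bennett chain $xy$. For $r=4$ the extended word is $axya$, up to interchanging $x$ and $y$.
\end{Lem}

\begin{proof}
Put $Y=O_{r+1}X_{r+1}O_1$. The loop equation says that the chain produces the displacement $Y^{-1}$. Let $f$, of degree $k$, be the content of $M$ at a general point of $V$. Then $M/f$ lies in the set $\cM_{r-2k}$ of matrices in $\cP_{r-2k}$ that have determinant $\Delta/f^2$ and produce $Y^{-1}$. We fix the sign of their value at $\lambda_0$. By Lemma \ref{lem:fact}(1),
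\begin{equation}\label{eq:count}
r/2-1\leq k+\dim\cM_{r-2k}.
\end{equation}

No entry of $Y$ is zero, so $\cM_0$ is empty. The set $\cM_2$ has at most one point. In $\cM_4$, the polynomials $B$ and $C$ are determined, and hence so is the non-zero product $AD$. This leaves finitely many choices for $A$ up to a scalar, and the scalar is fixed by $A(\lambda_0^2)\neq0$. So $\cM_4$ is finite.

We claim that $\dim\cM_6\leq1$. Fix $M_0\in\cM_6$. Every element of $\cM_6$ is $M_0+(\mu-1)^2N$, where $N\in\cP_2$ satisfies
\[
\tr(\adj(M_0)N)+(\mu-1)^2\det N=0.
\]
Evaluating at $\lambda_0$ gives a linear equation. So the points at infinity of $\cM_6$, which lie in $\mathbb P(\cP_2)$, satisfy
\[
\det N=0,\qquad \tr(YN(\lambda_0))=0.
\]
It suffices to show that there are finitely many such points. Let $A,B,C,D$ now refer to $N$, so that $B,C\in\C$ and $AD=\mu BC$.

\textbf{Case I: $BC=0$.} Then $N$ is supported in one row or one column, and each of these four choices gives a three-dimensional space. On it, the trace has the form $y_1P(\lambda_0^2)+y_2\lambda_0q$, with $\deg P\leq1$ and $q\in\C$. Here $y_1,y_2$ form a row or column of $Y$, so both are non-zero and one is a unit. The trace therefore maps onto $\D$, and its kernel is a single projective point.

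\textbf{Case II: $BC\neq0$.} Then one of $A,D$ is a constant and the other is a constant times $\mu$. So, up to a complex factor, $N$ is a column of $Z(z_1)U_{w_1}$ times a row of $U_{w_6}Z(z_7)$, for some $z_1,z_7\in\C^*$. The trace is a unit multiple of an entry of $X_6Z_7X_7Z_1X_1$. By Lemma \ref{lem:special}(2), it vanishes only if $z_1$ and $z_7$ are both special. This proves the claim.

Now \eqref{eq:count} forces $r-2k=2$. The only point $M'$ of $\cM_2$ is real, because it is determined by the real displacement $Y$. Its determinant is $(1+\mu x^2)(1+\mu y^2)$, where $x,y$ are the letters left after removing $k$ pairs. By Lemma \ref{lem:fact}(2), $M'$ is a matrix of the chain $xy$. This chain and link $r+1$ form the required triangle.

Finally, $M=fM'$ is constant on $V$ while both end joints move. By Lemma \ref{lem:fact}(1), $f$ vanishes at $-1/w_1^2$ and $-1/w_r^2$. For $r=4$ this gives the stated word.
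\end{proof}

As a consequence we recover Goldberg's linkage; compare \cite{Karger,HSSb}.

\begin{Lem}\label{lem:5}
A $5R$-linkage that has a motion and no concurrent joints arises from a triangle by extending a Bennett chain $xy$ to $axya$.
\end{Lem}

\begin{proof}
Take a curve on which all joints move, and any bond of it. If there are four or more gaps, then at most one is non-empty, and at most two are parallel links. So at most three gaps turn in every case. By Lemma \ref{lem:short} there are then exactly two non-empty gaps, both turning, of lengths $(1,1)$ or $(1,2)$. Every attached joint is next to a gap of length one, and hence to a Bennett joint.

Each joint is attached to some bond. So the joints that are not Bennett are pairwise adjacent, and three consecutive joints are Bennett. Apply Lemma \ref{lem:close}.
\end{proof}

\section{\texorpdfstring{$nR$}{nR}-linkages with mobility at least \texorpdfstring{$n-5$}{n-5}}

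We treat linkages with a concurrent joint in Section \ref{sec:conc}. The others are treated in Section \ref{sec:7} for $n=7$ and in Section \ref{sec:8} for $n\geq8$. Section \ref{sec:ex} proves sufficiency.

\subsection{Linkages with a concurrent joint}\label{sec:conc}

Suppose that $h_{r+1},\dots,h_n$ are concurrent, with $n-r\geq3$. Let $\omega$ be their common point or, if they are parallel, a real oriented plane perpendicular to them. Then $\omega$ has a constant real position in link $n$ and in link $r$.

For $r=3$ we need some constants. Let $u_1$ be the unit direction of $h_1$, and let $F_1$ be the foot on $h_1$ of the common normal with $h_2$. If $\omega$ is a point, let $\rho_1$ be its distance from $h_1$, and put
\[
e_1=u_1\cdot(\omega-F_1),\qquad f_1=\tfrac12(d_1^2+e_1^2+\rho_1^2).
\]
If $\omega$ is a plane with unit normal $\nu$, choose $p\in\omega$ and put
\[
e_1=u_1\cdot\nu,\qquad \rho_1=(1-e_1^2)^{1/2},\qquad f_1=\nu\cdot(p-F_1).
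\]
Define $e_3,\rho_3,f_3$ in the same way, with $h_3$ and $d_2$ in place of $h_1$ and $d_1$. The conditions in Theorem \ref{main1}(2) are
\begin{equation}\label{eq:three}
e_1\cos\alpha_1=e_3\cos\alpha_2,\qquad f_1=f_3,\qquad \rho_1^2d_1^2=\rho_3^2d_2^2\neq0.
\end{equation}

\begin{Thm}\label{thm:conc}
Let $L$ be an $nR$-linkage, $n\geq7$, with a concurrent joint and a paradoxical motion $V$. Then $L$ is as in Theorem \ref{main1}.
\end{Thm}

\begin{proof}
If all axes are concurrent, we are in case (1). Otherwise choose a maximal chain $h_{r+1},\dots,h_n$ as above. Then $r\geq1$, and the rotations about $h_1$ and about $h_r$ both move $\omega$. By Lemma \ref{lem:rank}, the projection $V'$ of $V$ to the first $r$ joints has dimension at least $r-2$.

Place these $r$ joints, as an open chain, in a real position. Let $G_j$ be the complexified rotation group of $h_j$. On $V'$ we have
\begin{equation}\label{eq:point}
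g_1\cdots g_r\,\omega''=\omega',\qquad g_j\in G_j,
\end{equation}
where $\omega',\omega''$ are fixed real points or planes. Since $z_1$ is not constant, $r\geq2$.

Take $h_2$ as the third coordinate axis. The \emph{profile} $(\eta,\chi)$ of a point $p$ is $(p_3,\frac12|p|^2)$, and that of a plane $\nu\cdot p=\chi$ is $(\nu_3,\chi)$. It is invariant under $G_2$. Let $\tau$ be the height at which the common normal of $h_1$ and $h_2$ meets $h_2$. With a suitable angle $\theta$, the orbit $G_1\omega'$ has profile
\begin{equation}\label{eq:profile}
\eta=\eta_0+\rho_1\sin\alpha_1\sin\theta,\qquad \chi-\tau\eta=\chi_0+\rho_1d_1\cos\theta,
\end{equation}
and $(\eta_0,\chi_0)=(e_1\cos\alpha_1,f_1)$ when $\tau=0$.

This profile is not constant, and only finitely many elements of the orbit are fixed by $G_2$. Hence the map $(g_1,g_2)\mapsto g_2^{-1}g_1^{-1}\omega'$ has injective differential for all but finitely many $g_1$. By \eqref{eq:point}, the projection of $V'$ to $(z_3,\dots,z_r)$ is generically finite. So $r\geq3$, and this projection is dominant.

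\textbf{Case I: $r=3$.} The profiles of $G_1\omega'$ and $G_3\omega''$ have infinitely many common points. If link $1$ is not skew, \eqref{eq:profile} is a line. It is $\chi-\tau\eta=\text{const}$ if $h_1$ meets $h_2$, and $\eta=\text{const}$ if they are parallel. The other profile is the same line, so $h_1,h_2,h_3$ are concurrent.

If link $1$ is skew, \eqref{eq:profile} is the ellipse
\[
(\chi-\tau\eta-\chi_0)^2+b_1^2(\eta-\eta_0)^2=\rho_1^2d_1^2,
\]
and the other profile is the same ellipse. Comparing quadratic parts gives $o_2=0$ and $b_1^2=b_2^2$, so joint $2$ is Bennett. Taking $\tau=0$ and comparing the other terms gives \eqref{eq:three}.

\textbf{Case II: $r\geq4$.} Let $\Sigma$ be the closure of $G_2G_1\omega'$, an irreducible surface. By dominance it contains $G_3\cdots G_r\omega''$. The set $G_{r-1}G_r\omega''$ is also two-dimensional. So $\Sigma$ is the closure of $G_j\cdots G_r\omega''$ for each $3\leq j\leq r-1$, and it is invariant under $G_2,\dots,G_{r-1}$.

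The rotations about two skew lines generate all displacements \cite{Selig}. Hence $h_2$ and $h_3$ are concurrent, and they generate a spherical or planar group. The surface $\Sigma$ lies in a level set of the invariant of this group, which is $\chi-\tau'\eta$ for some $\tau'$, or $\eta$. Each of $G_1,\dots,G_r$ has a non-trivial real orbit in $\Sigma$. Such an orbit lies in that level set only if its axis passes through the centre of the spherical group, or is parallel to the axes of the planar group. So $h_1,\dots,h_r$ are concurrent.
\end{proof}

\subsection{\texorpdfstring{$7R$}{7R}-linkages}\label{sec:7}

We call joints \textbf{independent} on a motion if their variables are algebraically independent on it.

\begin{Thm}\label{thm:7}
A $7R$-linkage $L$ with a paradoxical motion and without concurrent joints belongs to family (1), (2) or (3) of Theorem \ref{main2}.
\end{Thm}

\begin{proof}
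Let $V$ be a motion of dimension two.

\textbf{Case I: joints $j$ and $j+2$ are independent for every $j$.} For every labelling $0,\dots,6$ of the loop, a general fibre of $z_0$ has a bond attached to joint $2$.

Suppose that two or more links are parallel. We can choose the labelling so that the set of parallel links is $\{0,2\}$, $\{0,3\}$ or $\{0,2,4\}$. Then no bond is exceptional, and neither joint $1$ nor joint $3$ is Bennett. This contradicts Lemma \ref{lem:rule}(2). So at most one link is parallel, and no bond is exceptional in any labelling.

If joint $3$ is not Bennett, Lemma \ref{lem:rule}(2) shows that joints $1$ and $6$ are Bennett. Reflecting the labelling, so are joints $5$ and $0$. Thus the joints that are not Bennett are pairwise adjacent, and six links form a Bennett chain. By Lemma \ref{lem:close}, $L$ is in family (3).

\textbf{Case II: joints $0$ and $2$ are dependent, for some labelling.} Let $\cC$ be a component of a general fibre of $z_0$. Then $z_0$ and $z_2$ are constant on $\cC$, and no joint is constant with a special value.

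We claim that $z_1$ is constant on $\cC$. Otherwise take a bond attached to joint $1$. It is not attached to joint $2$, so it is not exceptional and at most three gaps turn. By Lemma \ref{lem:short}, a turning gap containing $0$ or $2$ has at least three joints. If the gap of $2$ turns, it contains $2,3,4$, and any other non-empty gap is $\{0\}$ or $\{6,0\}$, which does not turn. The same argument applies if the gap of $0$ turns. If neither turns, all turning gaps lie in $\{4,5\}$. In each case at most one gap turns, against Lemma \ref{lem:turn}(1).

So only joints $3,4,5,6$ move on $\cC$. By Lemma \ref{lem:4}, links $3,4,5$ form a Bennett chain $cgc$. At a general point of $V$, this chain produces the same displacement as the single link $g$ with suitable end angles. Replacing $cgc$ by $g$ gives a $5R$-linkage $L_5$ with joints $0,1,2,3,6$. It has no concurrent joint, because $g$ is skew. It has an irreducible curve of configurations on which joints $0,1,2$ move.

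If joint $3$ or joint $6$ is constant on this curve, apply Lemma \ref{lem:4} to the other four joints. It shows that $L_5$ arises from a triangle containing $g$ by extending another link $x$ to $axa$. So $L$ is in family (1).

If all five joints move, then by Lemma \ref{lem:5}, $L_5$ arises from a triangle by extending $xy$ to $axya$. If $g$ is the third link of the triangle, $L$ is in family (2). If $g$ is one of the four links of the chain, $L$ is in family (3).
\end{proof}

\subsection{\texorpdfstring{$nR$}{nR}-linkages with \texorpdfstring{$n\geq 8$}{n>7}}\label{sec:8}

We first find a joint that can be frozen without freezing any other.

\begin{Lem}\label{lem:alone}
Let $L$ be an $nR$-linkage, $n\geq8$, without concurrent joints, and let $V$ be a motion of dimension $n-5$. Then some joint is independent of each of the other joints.
\end{Lem}

\begin{proof}
Dependence is an equivalence relation on the joints. Suppose that every class has at least two elements. The number $k$ of classes satisfies $n-5\leq k\leq n/2$. Say that a class \emph{moves alone} if forgetting its joints lowers the dimension of $V$.

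\textbf{Step I: no class $\{p,q\}$ of size two moves alone.} Otherwise a tangent vector at a general point is supported on $\{p,q\}$, so $h_p=\pm h_q$ on $V$. Consider one of the two arcs strictly between $p$ and $q$, with $l$ joints. The product $X_pZ_{p+1}\cdots X_{q-1}$ along it is diagonal or antidiagonal on $V$. This excludes $l=0$, and also $l=1$ by Lemma \ref{lem:special}(1).

Suppose that $l-1$ joints of the arc are independent. Freeze them one after the other at general values of modulus one. By Lemmas \ref{lem:freeze} and \ref{lem:triple}, all entries of the product are regular in the remaining variable, so none of them vanishes. This is a contradiction. Hence the projection of $V$ to the arc has dimension at most $l-2$, and in particular $l\geq3$.

Let $l_1,l_2$ be the lengths of the two arcs. Forgetting the first arc has general fibres of dimension at most $l_1-3$, by Lemma \ref{lem:rank}. Its image has dimension at most $(l_2-2)+1$. So $\dim V\leq l_1+l_2-4=n-6$, a contradiction.

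If $k=n-5$, then every class moves alone, and some class has size two because $3(n-5)>n$. By Step I we must therefore have $n=8$, with four classes of size two. Again by Step I, representatives of any three classes are independent. So any two classes move when the other two are fixed at general values.

\textbf{Step II: equivalent joints are at distance at most two.} Label the joints $0,\dots,7$, and suppose that $7$ and $0$ are not equivalent. Let $\Pi$ be the set of their two partners. We show that $3,4\notin\Pi$. This is clear if $\Pi=\{2,5\}$, so by the reflection $j\mapsto7-j$ we may assume $2\notin\Pi$.

Freeze $z_7$ at a general value of modulus one. By Lemma \ref{lem:freeze}, this gives a $7R$-linkage without concurrent joints in which joint $6$ is not Bennett. Now fix $z_0$ at a general value. We obtain a curve with a bond attached to joint $2$, on which the joints of $\Pi$ are constant with non-special values. By Lemma \ref{lem:rule}(2), either this bond is exceptional or $\{3\}$ is a turning gap. In both cases, each of the joints $3$ and $4$ is attached or has a special limit. So $3,4\notin\Pi$. Since the labelling is arbitrary, no joint has its partner at distance three or four.

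\textbf{Step III: conclusion.} If $\{0,2\}$ is a class, the partner of $1$ is $3$ or $7$. If no class has this shape, all classes are pairs of neighbours. Either way, the union of some two classes consists of four consecutive joints. They move while the others are fixed. By \eqref{eq:io}, the two inner joints are dependent on $V$. So the two outer joints form a class, contradicting Step II.
\end{proof}

\begin{Thm}\label{thm:8}
Let $L$ be an $nR$-linkage, $n\geq8$, with a paradoxical motion and without concurrent joints. Then $n=8$, and $L$ belongs to family (4) or (5) of Theorem \ref{main2}.
\end{Thm}

\begin{proof}
Let joint $0$ be as in Lemma \ref{lem:alone}, and freeze it at a general value of modulus one. The resulting $(n-1)R$-linkage $L'$ has a motion of dimension $n-6$, which is paradoxical. By Lemma \ref{lem:freeze}, it has no concurrent joints, and the two ends of its new link are not Bennett. In families (4) and (5), one of any two neighbouring joints is Bennett. By induction, it is therefore enough to treat $n=8$.

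By Theorem \ref{thm:7}, $L'$ is in family (1), (2) or (3). Family (2) has no two neighbouring joints that both fail to be Bennett. In families (1) and (3), such a pair must be the ends of the link of the triangle that was not replaced. So this is the new link, and the six links from $h_1$ to $h_7$ arise by extension from two skew links $x,y$. Denote the joint between $x$ and $y$ by $*$.

There are finitely many choices for these data, so one choice occurs for infinitely many values of $z_0$. Let $Q$ be the $4R$-linkage with joints $0,1,*,7$, formed by $x$, $y$ and links $7$ and $0$ of $L$. It has an irreducible curve of configurations on which $z_0$ is not constant. It has no concurrent joints, since $x$ and $y$ are skew.

\textbf{Case I: all four joints of $Q$ move.} By Lemma \ref{lem:4}, the links $x$, $y$ and link $7$ form a Bennett chain $xyx$, which acts as a single link $y$. That link joins the same two axes as link $0$. Hence link $0$ has the letter $y$ and the same ratio, and the offsets at joints $0$ and $1$ vanish. So $Q$ is the Bennett linkage $xyxy$, and its extension $L$ is in family (4).

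\textbf{Case II: some joint of $Q$ is constant.} By Lemma \ref{lem:rank}, the other three joints cannot all move. So exactly two joints move, and their axes coincide. They must be the opposite joints $0$ and $*$, and we orient them so that $h_0=h_*$. Then link $0$ joins the same axes as $x$, and link $7$ joins the same axes as $y$. It follows that their letters and ratios agree, that $o_1=o_7=0$, and that $o_0+o_*=0$.

If $L'$ is in family (1), then $L$ consists of the chains $xaxa$ and $cycy$, and is in family (5). If $L'$ is in family (3), then $o_*=0$ and all ratios are equal, so $L$ is in family (4).
\end{proof}

\subsection{Sufficiency}\label{sec:ex}

\begin{Thm}\label{thm:converse}
The linkages in Theorem \ref{main2}, and those in Theorem \ref{main1} with a real configuration, have mobility at least $n-5$.
\end{Thm}

\begin{proof}
\textbf{Two concurrent chains.} Take the real configuration as reference position. The product of the joint motions lies in $HH'$, where $H$ and $H'$ are spherical or planar groups. Any two such groups share a one-parameter subgroup, so $\dim HH'\leq5$. Every non-empty fibre of the product map has dimension at least $n-5$.

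\textbf{A concurrent chain and a Bennett triple.} By \eqref{eq:three}, the two profiles are the same ellipse. The real configuration gives a solution of \eqref{eq:point}, and this solution is not isolated. Indeed, if $G_2$ fixes $g_3\omega''$, then $g_2$ is free. Otherwise we vary $g_1$ and $g_3$ keeping the profiles equal, and adjust $g_2$. Over a curve of such solutions, the product of all joint motions lies in the three-dimensional stabilizer of $\omega$. The mobility is therefore at least $1+(n-3)-3=n-5$.

\textbf{Families (1), (2) and (3).} Let $M'$ be a real matrix of a Bennett chain, and let $f$ be the product of the factors $1+\mu a^2$ for $k$ new pairs. By Lemma \ref{lem:fact}(2), $fM'$ has a $k$-dimensional family of factorizations for the extended word. All of them produce the same displacement as $M'$.

In a triangle, the matrix of a chain $xy$ is real, as in the proof of Lemma \ref{lem:close}. So inserting $k$ pairs into it gives mobility at least $k$. For a single link $x$, we take $M'=U_x$ and absorb the end angles into the end joints. The old configuration can be recovered from the new one, so extending $x$ to $axa$ raises the mobility by at least one. Thus all three families have mobility at least two.

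\textbf{Families (4) and (5).} In family (4), let $f$ have one factor for each of the four pairs. The factorizations of $fI$ form a four-dimensional family. Merging the two end angles into one joint gives a three-dimensional family of configurations. In family (5), each chain has a two-dimensional family of factorizations of a scalar matrix, and the two offsets cancel. Merging the end angles has fibres of dimension at most one, so the mobility is again at least three.
\end{proof}

For some words, such as those with two equal neighbouring letters, the configurations constructed above may have a frozen joint. In the following example all joints move.

\begin{Ex}
Choose four distinct angles $\alpha_1,\dots,\alpha_4\in(0,\pi)$, and put
\[
\alpha_{j+4}=\alpha_j,\qquad d_j=\sin\alpha_j,\qquad o_j=0.
\]
This is the member of family (4) with word $acxyacxy$. In the real factorizations of $fI$, the proof of Lemma \ref{lem:fact} shows that $z_1,\dots,z_4$ are free and determine the other angles analytically. The resulting configurations therefore have an irreducible closure of dimension three. The condition that $M$ is scalar is invariant under cyclic relabelling, so every joint moves. Freezing the joint given by Lemma \ref{lem:alone} yields a member of family (3) with a word of the form $acxyac$, in which all seven joints move.
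\end{Ex}

\end{document}
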